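# Countably compact Abelian groups without selective ultrafilters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that there are arbitrarily large countably compact groups without non-trivial convergent sequences. In particular, $\mathbb Q^{(\kappa)}$ has such a topology, with countably compact $\omega$-th power, whenever $\kappa^\omega=\kappa$. We also classify in ZFC the Abelian groups of size $\mathfrak c$ that admit a countably compact group topology. Under GCH we extend the classification to all Abelian groups whose torsion-free rank does not have cofinality $\omega_1$. Finally, every P-point $p$ yields large $p$-compact groups without non-trivial convergent sequences, while in ZFC there is a free ultrafilter $p$ that yields no infinite one.

## 1. Introduction

All topologies are Hausdorff. Groups are Abelian, except in Theorem E. A *convergent sequence* always means one that is not eventually constant. A space is *$p$-compact* if every sequence in it has a limit along the free ultrafilter $p$ on $\omega$.

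Two problems drive the theory of countably compact groups. Which Abelian groups admit a countably compact group topology? When can this topology be chosen without convergent sequences?

**Previous results in ZFC.** Hrušák, van Mill, Ramos-García and Shelah [13] constructed a countably compact Boolean group of size $\mathfrak c$ without convergent sequences. Later examples have size $2^{\mathfrak c}$ [17], or size $\mathfrak c$ and countably compact $\omega$-th power [16]. Trianon Fraga and Rodrigues [18] showed that every torsion-free group of size $\mathfrak c$ has a countably compact group topology without convergent sequences. To my knowledge, no ZFC example larger than $2^{\mathfrak c}$ was known.

**Previous results beyond ZFC.** From a selective ultrafilter $p$, Castro-Pereira and Tomita [5] obtained arbitrarily large $p$-compact torsion groups without convergent sequences. Bellini, Rodrigues and Tomita [4] did the same for $\mathbb Q^{(\kappa)}$ with $\kappa^\omega=\kappa$. Large countably compact free Abelian groups were obtained from $\mathfrak c$ incomparable selective ultrafilters [3]. Dikranjan and Tkachenko [9] classified the countably compact groups of size $\mathfrak c$ algebraically under Martin's Axiom; see [2] for a version using selective ultrafilters. Dikranjan and Shakhmatov [8] reached size $2^{\mathfrak c}$ in a forcing extension.

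Write $G[n]=\{x:nx=0\}$, so $G[0]=G$. Write $mG[n]$ for $m(G[n])$, and $r_0(G)$ for the torsion-free rank. The group $G$ is *bounded* if $mG=0$ for some $m\ge1$. Call $G$ **admissible** if:

- **(A1)** for all $m\ge1$ and $n\ge0$, either $mG[n]$ is finite or $|mG[n]|^\omega=|mG[n]|$;
- **(A2)** either $G$ is bounded or $r_0(G)=|mG|$ for some $m\ge1$.

**Theorem A (ZFC).** *Every admissible group $G$ that is divisible or bounded has a group topology without convergent sequences in which $G^\omega$ is countably compact. If $p$ is a P-point, the topology can be chosen $p$-compact.*

This applies to $\mathbb Q^{(\kappa)}$ and $\mathbb Z(2)^{(\kappa)}$ for every infinite $\kappa=\kappa^\omega$. So the large countably compact examples of [4] need no extra axiom, and for $p$-compactness a P-point suffices.

**Theorem B (ZFC).** *For a group $G$ of size $\mathfrak c$ the following are equivalent.*

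1. *$G$ has a countably compact group topology.*
2. *$G$ has a group topology without convergent sequences in which all finite powers are countably compact.*
3. *$G$ is admissible.*

At size $\mathfrak c$, admissibility says that each $mG[n]$ is finite or of size $\mathfrak c$, and that $G$ is bounded or $r_0(G)=\mathfrak c$. Thus Theorem B removes Martin's Axiom from the classification in [9], and contains the main theorem of [18].

Let $\mathfrak d$ be the dominating number, and $\mathfrak u$ the least size of a base of a free ultrafilter.

**Theorem C.** *If $\mathfrak d\le\mathfrak u$, then every admissible group, of any cardinality, satisfies* (2).

**Theorem D (GCH).** *Conditions* (1)–(3) *are equivalent for every group $G$ with $\operatorname{cf}r_0(G)\ne\omega_1$.*

**Theorem E (ZFC).** *There is a free ultrafilter $p$ such that every infinite $p$-compact group, Abelian or not, contains a copy of the Cantor set.*

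**Method.** Earlier constructions thin out sequences until their terms are nearly independent. We thin only until the sequences converge under a fixed family of characters. Such sequences form a group, so one ultrafilter can serve arbitrarily many of them. We isolate the property this ultrafilter needs and obtain it in ZFC by comparing $\mathfrak u$ with $\mathfrak d$.

That dichotomy comes from the theory of near coherence [1]. Computing limits in the Bohr compactification follows [13]. The triangular assignment of limits follows [4], and labelling ultrafilters by denominators follows [3].

## 2. Preliminaries

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|t\|$ be the distance from $t$ to $0$. For a discrete group $G$, let $\widehat G$ be its compact dual and $bG\supseteq G$ its Bohr compactification. Each $\chi\in\widehat G$ extends continuously to $bG$, and we use the same letter for the extension. For $f\in G^\omega$, **the symbol $\lim_p f$ always denotes the limit in $bG$.**

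We use three standard facts.

**(F1)** The functor $b$ is exact. For $H\le G$ we identify $bH$ with the closure of $H$ in $bG$, so $\chi|bH$ depends only on $\chi|H$. Exactness gives
$$G\cap bH=H,\qquad bH\cap bH'=b(H\cap H'),\qquad m(bG)[n]=b(mG[n]).$$
In particular, $G$ is pure in $bG$.

**(F2)** A subgroup of $\widehat A$ that separates the points of $A$ is dense. Hence, if $A\le bH$, every homomorphism $A\to\mathbb T$ is a pointwise limit of restrictions of members of $\widehat H$.

**(F3)** No one-to-one $f\in G^\omega$ converges in $bG$. Otherwise the functions $\chi\mapsto\exp\bigl(2\pi i\chi(f(n+1)-f(n))\bigr)$, which have Haar integral $0$, would converge pointwise to $1$.

We also use the following algebra [11]. Bounded groups are direct sums of cyclic groups. Divisible groups are direct sums of copies of $\mathbb Q$ and of Prüfer groups $\mathbb Z(q^\infty)\le\mathbb T$. A subgroup is a direct summand if it is divisible, or if it is pure and the quotient is a direct sum of cyclic groups.

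### Tame sequences

Embed $G$ in $\bigoplus_\xi C_\xi$, where each $C_\xi$ is $\mathbb Q$ or a Prüfer group, with equality if $G$ is divisible. Let $D\le\widehat G$ be generated by the following characters:

- $x\mapsto rx_\xi \bmod 1$, where $C_\xi=\mathbb Q$ and $r\in\mathbb Q$;
- $x\mapsto rx_\xi$, where $C_\xi=\mathbb Z(q^\infty)$ and $r\in\mathbb Z_{(q)}$, the ring of rationals with denominator prime to $q$.

Then $D$ separates points, and $D|H$ is countable for every countable $H\le G$. Call $f\in G^\omega$ **tame** if $\delta\circ f$ converges for all $\delta\in D$. The tame sequences form a group that contains the constant sequences and is closed under taking subsequences.

**Lemma 2.1.**

1. *Any countably many sequences become tame on a common infinite subset of $\omega$.*
2. *If $p$ is a P-point, every sequence agrees with a tame sequence on a member of $p$.*
3. *If $G$ is divisible, so is the group of tame sequences.*

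*Proof.* Only countably many restrictions of members of $D$ are involved, so (1) follows by diagonalization.

For (2), choose $A\in p$ along which all the sequences $\delta\circ f$ converge, and use $n\mapsto f(\min\{a\in A:a\ge n\})$.

For (3), we divide a tame sequence by a prime $q$, coordinate by coordinate. If $C_\xi\ne\mathbb Z(q^\infty)$, division by $q$ is unique and preserves convergence under the listed characters. Suppose $C_\xi=\mathbb Z(q^\infty)$, and let $(a_n)$ be the coordinate sequence. Since it converges in $\mathbb T$, there is a sequence $(b_n)$ having a limit in $\mathbb T$ such that $qb_n=a_n$, and $b_n=0$ whenever $a_n=0$. The last condition keeps supports finite. Each $r\in\mathbb Z_{(q)}$ has the form $s+qr'$ with $s\in\mathbb Z$ and $r'\in\mathbb Z_{(q)}$. So $rb_n=sb_n+r'a_n$ converges. ∎

For $H\le G$ put
$$N_p(H)=\{\lim\nolimits_p f: f\in H^\omega\text{ is tame}\},\qquad N_p=N_p(G).$$
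Thus $H\le N_p(H)\le bH$.

**Lemma 2.2.** *Let $\Lambda\subseteq G^\omega$ be countable and let $p$ be free. There are strictly increasing maps $e_\sigma:\omega\to\omega$, for $\sigma\in2^\omega$, such that for each $h\in\Lambda$:*

- *every $h\circ e_\sigma$ is tame;*
- *the map $\sigma\mapsto\lim_p(h\circ e_\sigma)$ is either constant with value in $G$, or one-to-one. It is one-to-one if $h$ is.*

*Proof.* Choose an infinite $A_\emptyset\subseteq\omega$ on which every $h\in\Lambda$ is tame, and is eventually constant or eventually one-to-one. List those of the second kind as $h_0,h_1,\dots$.

By (F3), each $h_l$ has at least two cluster points in $bG$ along every infinite subset of $A_\emptyset$. So any two infinite subsets of $A_\emptyset$ can be shrunk to infinite sets whose $h_l$-images have disjoint closures.

Repeating this, construct infinite sets $A_s$, for $s\in2^{<\omega}$, decreasing along branches, such that $h_l[A_s]$ and $h_l[A_{s'}]$ have disjoint closures whenever $s\neq s'$ have the same length greater than $l$. Let $e_\sigma$ enumerate an infinite set almost contained in every $A_{\sigma|n}$. ∎

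## 3. The ultrafilters

In Sections 3 and 4, $g$ denotes an increasing function $\omega\to\omega$ with $g(n)>n$. A sequence $(B_j)_{j<\omega}$ of nonempty finite subsets of $\omega$ is **$g$-spaced** if $\min B_{j+1}>g(\max B_j)$ for all $j$.

**Definition.** A set $\mathcal P$ of free ultrafilters is **patchable** if the following holds. Suppose we are given $g$, distinct $p_i\in\mathcal P$ for $i$ in a nonempty set $I\subseteq\omega$, and sets $U_{i,0}\supseteq U_{i,1}\supseteq\cdots$ in $p_i$. Then there are a $g$-spaced sequence $(B_j)$ and labels $i(j)\in I$, $k(j)\in\omega$ such that, for all $i\in I$ and $k\in\omega$,
$$\bigcup\{B_j\cap U_{i,k(j)}: i(j)=i,\ k(j)\ge k\}\in p_i. \tag{$*$}$$

A sequence $(u_m)_{m<\omega}$ of free ultrafilters is **separated** if for every $g$ there are a $g$-spaced $(B_j)$ and labels $m(j)\in\omega$ such that $\bigcup\{B_j:m(j)=m\}\in u_m$ for all $m$.

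**Lemma 3.1.** *If $p$ is a P-point, then $\{p\}$ is patchable.*

*Proof.* Given a decreasing sequence $(U_k)$ in $p$, choose $U\in p$ contained in $U_0$ and almost contained in every $U_k$. Partition $\omega$ into consecutive intervals so long that the even-numbered intervals are $g$-spaced, and so are the odd-numbered ones. Let $(B_j)$ be the family whose union is in $p$. Let $k(j)$ be the largest $k\le j$ with $U\cap B_j\subseteq U_k$. Then $k(j)\to\infty$, which gives $(*)$. ∎

**Lemma 3.2.** *If $\mathfrak d\le\mathfrak u$, there is a separated sequence.*

*Proof.* Fix functions $g_\alpha$, for $\alpha<\mathfrak d$, such that every $g$ is everywhere below one of them. We construct sets $X_{\alpha,m}$ with two properties:

- for each $\alpha$, the sets $X_{\alpha,m}$ have the form $\bigcup\{B_j:m(j)=m\}$ for one labelled $g_\alpha$-spaced sequence;
- $X_{F,m}=\bigcap_{\beta\in F}X_{\beta,m}$ is infinite for every $m$ and every finite $F$, where $X_{\emptyset,m}=\omega$.

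Any free ultrafilters $u_m\supseteq\{X_{\alpha,m}:\alpha<\mathfrak d\}$ then work.

At stage $\alpha$, put $g=g_\alpha$. For finite $F\subseteq\alpha$, let $h_F(n)$ be least such that $[n,h_F(n)]$ meets $X_{F,m}$ for all $m\le n$. These functions are nondecreasing, and there are fewer than $\mathfrak d$ of them. So there is a strictly increasing $h$ such that, for each $F$,
$$h(n)\ge h_F\bigl(g(h_F(n))+1\bigr)\quad\text{for infinitely many }n.$$
Put $a_0=0$, $b_j=h(a_j)$, $a_{j+1}=g(b_j)+1$ and $B_j=[a_j,b_j]$. We claim that
$$S_F=\{j: B_j\text{ meets }X_{F,m}\text{ for all }m\le j\}$$
is infinite. Take a large $n$ satisfying the inequality, and let $j$ be least with $a_j\ge n$. If $a_j\le g(h_F(n))+1$, then $b_j\ge h(n)\ge h_F(a_j)$, so $j\in S_F$. Otherwise $b_{j-1}>h_F(n)$, so $B_{j-1}\supseteq[n,h_F(n)]$ and $j-1\in S_F$. This proves the claim.

Since $S_{F\cup F'}\subseteq S_F\cap S_{F'}$, the sets $S_F$ and the cofinite sets generate a filter. It has fewer than $\mathfrak u$ generators, so every set positive for it splits into two positive sets. Partition $\omega$ into positive sets $T_m$, for $m<\omega$, and put $X_{\alpha,m}=\bigcup_{j\in T_m}B_j$. As $T_m\cap S_F$ is infinite, so is $X_{\alpha,m}\cap X_{F,m}$. ∎

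A *weak P-point* is a free ultrafilter that is not in the closure of any countable set of other free ultrafilters. Weak P-points exist in ZFC [15]. Copying one onto the members of an almost disjoint family shows that each infinite subset of $\omega$ belongs to at least $\mathfrak c$ of them.

Given a separated sequence $(u_m)$ and a free ultrafilter $w$, let
$$p_w=\{A\subseteq\omega:\{m:A\in u_m\}\in w\}.$$
The $u_m$ contain pairwise disjoint sets, so $w\mapsto p_w$ is one-to-one.

**Lemma 3.3.** *The set $\{p_w: w\text{ a weak P-point}\}$ is patchable.*

*Proof.* Countably many distinct weak P-points $w_i$ form a discrete set. So there is a partition of $\omega$ into sets $W_i\in w_i$. Given $g$ and the sets $U_{i,k}\in p_{w_i}$, take $(B_j)$ and $m(j)$ from the definition of a separated sequence.

If $m(j)=m\in W_i$, put $i(j)=i$. Let $k(j)$ be the largest $k\le m$ with $U_{i,k}\in u_m$, or $0$ if there is none. The union in $(*)$ belongs to $u_m$ whenever $m\in W_i$, $m\ge k$ and $U_{i,k}\in u_m$. The set of such $m$ is in $w_i$. ∎

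**Corollary 3.4 (ZFC).** *There is a free ultrafilter $p$ such that $\{p\}$ is patchable.*

*Proof.* A free ultrafilter generated by fewer than $\mathfrak d$ sets is a P-point [14]. So if $\mathfrak u<\mathfrak d$, use Lemma 3.1. Otherwise use Lemmas 3.2 and 3.3. ∎

## 4. Interpolation

Let $H\le G$ be countable, so that $\widehat H$ is compact and metrizable. A *requirement* is a tuple $\rho=(\Phi,t,\varepsilon,U)$, where $\Phi\subseteq H^\omega$ is a nonempty finite set of tame sequences, $t\in\mathbb T^\Phi$, $\varepsilon>0$ and $U\subseteq\omega$. Put
$$\operatorname{err}_\rho(\chi,n)=\max_{f\in\Phi}\|\chi(f(n))-t_f\|.$$
A character $\chi\in\widehat H$ *meets* $\rho$ if $\operatorname{err}_\rho(\chi,n)<\varepsilon$ for all but finitely many $n\in U$. The requirement is *dense* if the characters meeting it are dense in $\widehat H$. Shrinking $U$ preserves density.

Tameness allows us to find one set $U$ that works for a dense set of characters.

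**Lemma 4.1.** *Let $u$ be a free ultrafilter and $0<\varepsilon'<\varepsilon$. Suppose that*
$$Y=\{\chi\in\widehat H:\|\chi(\lim\nolimits_u f)-t_f\|<\varepsilon'\text{ for all }f\in\Phi\}$$
*is dense. Then $(\Phi,t,\varepsilon,U)$ is dense for some $U\in u$.*

*Proof.* By (F2), $D|H$ is a dense subgroup of $\widehat H$. By tameness, $\delta\mapsto(\lim_n\delta(f(n)))_{f\in\Phi}$ is a homomorphism $D|H\to\mathbb T^\Phi$. Let $V$ be the set of $\delta\in D|H$ for which all these limits have norm less than $\varepsilon-\varepsilon'$.

Since $\mathbb T^\Phi$ is compact, finitely many translates of $V$ cover $D|H$. Hence the closure of $V$ has nonempty interior $W$. As $Y$ is dense and $\widehat H$ is compact, there is a finite $C\subseteq Y$ with $C+W=\widehat H$. Put
$$U=\{n:\|\chi(f(n))-t_f\|<\varepsilon'\text{ for all }\chi\in C,\ f\in\Phi\}.$$
Then $U\in u$, the set $C+V$ is dense, and each member of $C+V$ meets $(\Phi,t,\varepsilon,U)$. ∎

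**Lemma 4.2 (fusion).** *Let $\rho_s=(\Phi_s,t_s,\varepsilon_s,U_s)$, for $s\in S$, be dense requirements, where $S$ is the union of finite sets $S_0\subseteq S_1\subseteq\cdots$. Let $O\subseteq\widehat H$ be nonempty and open. Then there is $g$ with the following property. For every $g$-spaced $(B_j)$ and all labels $s(j)\in S$, some $\chi\in O$ satisfies*
$$\operatorname{err}_{\rho_{s(j)}}(\chi,n)<\varepsilon_{s(j)}+2^{1-j}$$
*whenever $j\ge1$, $s(j)\in S_j$ and $n\in B_j\cap U_{s(j)}$.*

*Proof.* Fix a compatible metric $d$ on $\widehat H$. Choose $\chi_0$ and $\eta>0$ such that the closed $2\eta$-ball about $\chi_0$ lies in $O$. For each $N$ choose $0<\eta_N\le2^{-N}\eta$ such that $d(\chi,\chi')<\eta_N$ implies
$$\|(\chi-\chi')(f(n))\|<2^{-N}\qquad(n\le N,\ s\in S_N,\ f\in\Phi_s).$$
For $s\in S_{N+1}$, choose a finite $\eta_N$-net $Z_{N,s}$ in $\widehat H$ consisting of characters that meet $\rho_s$. Choose $g(N)$ so large that $\operatorname{err}_{\rho_s}(\chi,n)<\varepsilon_s$ for all $s\in S_{N+1}$, all $\chi\in Z_{N,s}$, and all $n\in U_s$ above $g(N)$.

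Now let $(B_j)$ and the labels be given, and put $N_j=\max B_j\ge j$. If $s(j+1)\in S_{j+1}$, choose $\chi_{j+1}\in Z_{N_j,s(j+1)}$ with $d(\chi_j,\chi_{j+1})<\eta_{N_j}$. Otherwise put $\chi_{j+1}=\chi_j$. The characters $\chi_j$ converge to some $\chi\in O$.

Let $j$ and $n$ be as in the statement. Since $n>g(N_{j-1})$, the error of $\chi_j$ at $n$ is less than $\varepsilon_{s(j)}$. Since $n\le N_j$, the later steps change it by at most $\sum_{l\ge j}2^{-N_l}\le2^{1-j}$. ∎

**Theorem 4.3 (interpolation).** *Let $p_i$, for $i\in I\subseteq\omega$, be distinct members of a patchable set. Let $R_i\le N_{p_i}(H)$ be countable groups with $R_i\cap H=0$, and let $t_i:R_i\to\mathbb T$ be homomorphisms. Then*
$$\{\chi\in\widehat H:\chi|R_i=t_i\text{ for all }i\in I\}$$
*is dense in $\widehat H$.*

*Proof.* Enumerate $R_i$, with repetitions allowed, as $x_{i,l}=\lim_{p_i}f_{i,l}$ for $l<\omega$, where each $f_{i,l}\in H^\omega$ is tame.

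Every $\psi\in\widehat H$ combines with $t_i$ to give a character of $H\oplus R_i$. By (F2) and Lemma 4.1, there are sets $U_{i,k}\in p_i$ such that the requirements
$$\rho_{i,k}=\bigl(\{f_{i,l}:l\le k\},\ (t_i(x_{i,l}))_{l\le k},\ 2^{-k},\ U_{i,k}\bigr)$$
are dense. We may assume that $U_{i,k}$ decreases with $k$.

Given a nonempty open $O$, obtain $g$ from Lemma 4.2 with $S_j=\{(i,k)\in I\times\omega:i,k\le j\}$. Take $B_j$, $i(j)$, $k(j)$ satisfying $(*)$. Let $\chi\in O$ be given by Lemma 4.2 for the labels $s(j)=(i(j),\min\{k(j),j\})$.

Fix $i$ and $l\le k$. For all but finitely many $n$ in the union in $(*)$,
$$\|\chi(f_{i,l}(n))-t_i(x_{i,l})\|<2^{-k}+2^{1-k}.$$
That union is in $p_i$, so $\|\chi(x_{i,l})-t_i(x_{i,l})\|\le3\cdot2^{-k}$. Let $k\to\infty$. ∎

The next lemma is needed only for Theorem C.

**Lemma 4.4.** *Let $(u_m)$ be separated, $w$ a free ultrafilter, and $h\in G^\omega$ tame. Put $Z(h)=\{m:\lim_{u_m}h\in G\}$. Then $\lim_{p_w}h\in G$ if and only if $Z(h)\in w$.*

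*Proof.* Put $x_m=\lim_{u_m}h$, so that $\lim_{p_w}h$ is the $w$-limit of $(x_m)$. For $\delta\in D$, the value $\delta(x_m)$ does not depend on $m$. Since $D$ separates the points of $G$, all $x_m$ with $m\in Z(h)$ are equal. This proves the "if" part.

Suppose now that $Z(h)\notin w$ but $\lim_{p_w}h\in G$. Subtracting a constant, we may assume this limit is $0$. Let $H$ be generated by the range of $h$.

Fix $m\notin Z(h)$ and $\psi\in\widehat H$. The values at $x_m$ of the extensions of $\psi$ to $H+\langle x_m\rangle$ form a coset of a nonzero closed subgroup of $\mathbb T$. One of these values is within $1/4$ of $1/2$. By (F2) and Lemma 4.1, the requirement $\rho_m=(\{h\},1/2,1/3,U_m)$ is dense for some $U_m\in u_m$. For $m\in Z(h)$, use the trivial requirement $\rho_m=(\{h\},0,1,\omega)$.

Apply Lemma 4.2 with $S_j=\{0,\dots,j\}$, using the blocks and labels supplied by separatedness. We obtain $\chi$ with $\|\chi(x_m)-1/2\|\le1/3$ for every $m\notin Z(h)$. Hence $\chi(\lim_{p_w}h)\ne0$, a contradiction. ∎

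## 5. From interpolation to topologies

**Lemma 5.1.** *Let $E\le N_p$ with $E\cap G=0$, and let $S=mG[n]$. If $S$ is finite, then $mE[n]=0$. Otherwise $|mE[n]|\le|S|^\omega$.*

*Proof.* By (F1), $mE[n]\subseteq N_p\cap bS$. If $S$ is finite, then $bS=S\subseteq G$, and we are done.

Suppose $S$ is infinite. Let $x=\lim_pf\in bS$, where $f\in H^\omega$ and $H$ is countable. Then $x\in bS'$, where $S'=H\cap S$. An isomorphism of two such pairs $(H,f)$ that fixes $S'$ pointwise induces an isomorphism of Bohr compactifications that fixes $bS'$ pointwise. So $x$ is determined by $S'$ and the isomorphism type of $(H,f)$ over $S'$. There are at most $|S|^\omega\cdot\mathfrak c=|S|^\omega$ possibilities. ∎

**Proposition 5.2.** *Let $G$ be admissible, and let $\mathcal P\ne\emptyset$ be patchable with $|\mathcal P|\le\mathfrak c$. For each $p\in\mathcal P$ let $G\le L_p\le N_p$. Assume that either $L_p/G$ is a direct sum of cyclic groups, or both $G$ and $L_p$ are divisible.*

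*Then $G$ has a group topology without convergent sequences in which $f\in G^\omega$ has a $p$-limit whenever $p\in\mathcal P$ and $\lim_pf\in L_p$.*

*Proof.* **Step 1: decomposition.** Since $G$ is pure in $bG$, we can write $L_p=G\oplus E_p$. Each $E_p$ is a direct sum of groups of type $\mathbb Z$, $\mathbb Z(q^k)$, $\mathbb Q$ or $\mathbb Z(q^\infty)$, with $q$ prime. The last two types occur only if $G$ is divisible. Give each summand a *capacity*:

| Type | Capacity |
|---|---|
| $\mathbb Z$ or $\mathbb Q$ | $r_0(G)$ |
| $\mathbb Z(q^k)$ | $\lvert q^{k-1}G[q^k]\rvert$ |
| $\mathbb Z(q^\infty)$ | $\lvert G[q]\rvert$ |

By Lemma 5.1 and admissibility, every capacity $\lambda$ that occurs is infinite and satisfies $\lambda^\omega=\lambda$. Moreover, at most $\lambda$ summands, over all $p\in\mathcal P$, have capacity $\lambda$. For the first row, note that $G$ must be unbounded, and apply the lemma to the group $mG$ from (A2).

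Only countably many capacities occur, and each has uncountable cofinality. Ordering first by capacity, we can therefore list all summands as $(E_\alpha)_{\alpha<\theta}$ so that $|\alpha|$ is less than the capacity of $E_\alpha$. Let $p(\alpha)$ be the ultrafilter to which $E_\alpha$ belongs. Choose a countable $H_\alpha\le G$ with $E_\alpha\le N_{p(\alpha)}(H_\alpha)$.

**Step 2: assigning limits.** Recursively choose embeddings $j_\alpha:E_\alpha\to G$ with $j_\alpha(E_\alpha)\cap G_\alpha=0$, where
$$G_\alpha=\sum_{\beta\le\alpha}H_\beta+\sum_{\beta<\alpha}j_\beta(E_\beta).$$
This is possible because $|G_\alpha|$ is less than the capacity of $E_\alpha$. For $\mathbb Z$ or $\mathbb Q$, start from an element of infinite order modulo $G_\alpha$. For $\mathbb Z(q^k)$, use $x\in G[q^k]$ with $q^{k-1}x\notin G_\alpha$. For $\mathbb Z(q^\infty)$, start from an element of $G[q]\setminus G_\alpha$. In the non-cyclic cases, extend using the divisibility of $G$.

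Give $G$ the group topology induced by
$$X=\{\chi\in\widehat G:\chi(e)=\chi(j_\alpha e)\text{ for all }\alpha<\theta,\ e\in E_\alpha\}.$$
Let $r_p:L_p\to G$ be the homomorphism equal to the identity on $G$ and to $j_\alpha$ on each summand $E_\alpha$ of $E_p$. Every $\chi\in X$ agrees with $\chi\circ r_p$ on $L_p$. So if $\lim_pf\in L_p$, then $r_p(\lim_pf)$ is a $p$-limit of $f$ in the new topology.

**Step 3: there are enough characters.** Fix $p\in\mathcal P$.

*Claim. For each countable $K\le G$ there is a countable $R\le bG$ with $R\cap G=0$ such that every $x\in N_p(K)\setminus R$ has $\chi(x)\ne0$ for some $\chi\in X$.*

For a countable $H\le G$, only countably many $\alpha$ satisfy $j_\alpha(E_\alpha)\cap(H+G_\alpha)\ne0$. Indeed, for such $\alpha$ the group $H$ meets $(G_\alpha+j_\alpha(E_\alpha))\setminus G_\alpha$, and these sets are pairwise disjoint. Closing off in $\omega$ steps, we find a countable subgroup $H\supseteq K$ and a countable $J\subseteq\theta$ such that:

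- $H_\alpha+j_\alpha(E_\alpha)\subseteq H$ for $\alpha\in J$;
- $j_\alpha(E_\alpha)\cap(H+G_\alpha)=0$ for $\alpha\notin J$.

For $p'\in\{p\}\cup\{p(\alpha):\alpha\in J\}$, let $R_{p'}$ be generated by the elements $e-j_\alpha e$ with $\alpha\in J$, $p(\alpha)=p'$ and $e\in E_\alpha$. This is a countable subgroup of $N_{p'}(H)$. Its elements have the form $e-r_{p'}e$ with $e\in E_{p'}$, so $R_{p'}\cap G=0$. Put $R=R_p$, and let $x\in N_p(K)\setminus R$.

There is $\chi\in\widehat H$ that vanishes on every $R_{p'}$ but not at $x$. To see this, consider two cases.

- If $(R+\langle x\rangle)\cap H=0$, apply Theorem 4.3 with $R+\langle x\rangle$ in place of $R$. Prescribe on it a character that vanishes on $R$ but not at $x$, and prescribe $0$ on the other groups.
- Otherwise, take a nonzero $h\in(R+\langle x\rangle)\cap H$. Theorem 4.3 gives $\chi$ vanishing on all $R_{p'}$ with $\chi(h)\ne0$. Then $\chi(x)\ne0$.

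Now extend $\chi$ by recursion on $\alpha$. At step $\alpha$, first extend it arbitrarily to $H+G_\alpha$. This group contains $H_\alpha$, so $\chi|E_\alpha$ is determined. If $\alpha\in J$, the equations $\chi(j_\alpha e)=\chi(e)$ already hold. If $\alpha\notin J$, use these equations to define $\chi$ on $j_\alpha(E_\alpha)$, which meets the current domain trivially. Finally, extend $\chi$ to $G$. The result lies in $X$, which proves the claim.

**Step 4: conclusion.** Applied to nonzero $x\in G$, the claim shows that the topology is Hausdorff. If there were a convergent sequence, some one-to-one sequence $f$ would converge to $0$. Let $K$ be generated by its range. By Lemma 2.2, $f$ has $\mathfrak c$ distinct cluster points in $N_p(K)$. Every $\chi\in X$ vanishes on all of them, contradicting the claim. ∎

## 6. Proofs of Theorems A–D

**Proof of Theorem A.** Take $p$ from Corollary 3.4. If $G$ is bounded, then $N_p/G$ is bounded, and hence is a direct sum of cyclic groups. If $G$ is divisible, then so is $N_p$, by Lemma 2.1(3). Apply Proposition 5.2 with $\mathcal P=\{p\}$ and $L_p=N_p$.

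In the resulting topology every tame sequence has a $p$-limit. By Lemma 2.1(1), every sequence in $G^\omega$ has a subsequence with a $p$-limit. So $G^\omega$ is countably compact.

By Lemma 3.1 we may instead use any given P-point $p$. Then Lemma 2.1(2) shows that the topology is $p$-compact. ∎

We next collect necessary conditions. Parts (1) and (2) below are known, even for pseudocompact groups (see [7, 9]). We include the short proofs.

**Proposition 6.1.** *Let $G$ be an infinite countably compact group. Then $|G|\ge\mathfrak c$. If $G$ is unbounded and $\lambda=r_0(G)$, then:*

1. *$\lambda\ge\mathfrak c$;*
2. *$\lambda$ is not a strong limit cardinal of countable cofinality;*
3. *$|mG|\le\lambda^{\mathfrak c}$ for some $m\ge1$.*

*Proof.* Open subgroups of $G$ have finite index. So $\{0\}$ is nowhere dense, and if $G$ is unbounded, so is each $G[n!]$. Build a binary tree of nonempty open sets $V_s$, decreasing along branches, such that $\overline{V_s}-\overline{V_{s'}}$ misses $\{0\}$ (respectively $G[n!]$) for distinct $s,s'$ of length $n$. Countable compactness gives a point in the closures along each branch. These $\mathfrak c$ points are distinct (respectively, distinct modulo torsion). This proves the first assertion and (1).

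(2) Suppose $\lambda$ is a strong limit and is the supremum of increasing infinite cardinals $\lambda_n<\lambda$. The group $G$ is precompact [6], so its continuous characters separate points.

Put $G_0=G$. Given a closed subgroup $G_n$ of index less than $\lambda$, choose a basis $S_n$ of a free subgroup of $G_n$ of rank $\lambda_n$. Intersecting $G_n$ with the kernels of $\lambda_n$ continuous characters, we obtain a closed subgroup $G_{n+1}$ of index less than $\lambda$ with $G_{n+1}\cap\langle S_n\rangle=0$.

For $s\in\prod_nS_n$, choose $z_s\in\bigcap_n(s_0+\dots+s_n+G_{n+1})$. If $s$ and $s'$ first differ at $n$, then $z_s-z_{s'}$ has infinite order modulo $G_{n+1}$. So $G$ modulo its torsion subgroup has size at least $\prod_n\lambda_n>\lambda$, a contradiction.

(3) Put $\mu=\lambda^{\mathfrak c}$. Closing off in $\mathfrak c^+$ steps, find $M\le G$ with $|M|\le\mu$ such that $G/M$ is torsion, and $\overline Z\subseteq M$ whenever $Z\subseteq M$, $|Z|\le\mathfrak c$ and $|\overline Z|\le2^{\mathfrak c}$.

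Suppose $|mG|>\mu$ for every $m\geq1$. Choose $x_m$ with $mx_m\notin M$, and let $K$ be the closed subgroup generated by all the $x_m$. Being separable and regular, $K$ has weight at most $\mathfrak c$ and size at most $2^{\mathfrak c}$. So $K\cap M$ has a dense subset of size at most $\mathfrak c$, and it is closed by the choice of $M$. Then $K/(K\cap M)$ is an unbounded countably compact torsion group, contradicting (1). ∎

**Proof of Theorem B.** The implication (2)⇒(1) is trivial. Each $mG[n]$ is a continuous image of a closed subgroup, so (1)⇒(3) follows from Proposition 6.1.

Assume (3), and take $p$ from Corollary 3.4. List the finitely generated subgroups of $G^\omega$ as $\Lambda_\alpha$, for $\alpha<\mathfrak c$. We recursively choose finitely generated subgroups $Y_\alpha\le N_p/G$ whose sum is direct.

At stage $\alpha$, the group $Y=\bigoplus_{\beta<\alpha}Y_\beta$ has size less than $\mathfrak c$. Apply Lemma 2.2 to $\Lambda_\alpha$. For each $h\in\Lambda_\alpha$, the map
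$$\sigma\mapsto\lim\nolimits_p(h\circ e_\sigma)+G$$
is either identically zero or countable-to-one. This holds because the limits lie in $bH$ for a countable $H$, and $bH\cap G=H$. Hence for all but fewer than $\mathfrak c$ many $\sigma$, the group
$$\{\lim\nolimits_p(h\circ e_\sigma)+G:h\in\Lambda_\alpha\}$$
meets $Y$ trivially. Let $Y_\alpha$ be one such group.

Apply Proposition 5.2 with $\mathcal P=\{p\}$ and $L_p/G=\bigoplus_\alpha Y_\alpha$. Any finitely many sequences lie in some $\Lambda_\alpha$, so they have $p$-limits along a common subsequence. This gives (2). ∎

**Proof of Theorem C.** Fix a separated sequence by Lemma 3.2, and use the notation of Lemma 4.4. Consider pairs $(b,A)$ with $b$ tame and $A\subseteq\omega$ infinite. Call a set of such pairs *independent* if
$$Z(k_1b_1+\dots+k_rb_r)\cap A_1\cap\dots\cap A_r$$
is finite whenever $r\ge1$, the $(b_i,A_i)$ are distinct members, and the $k_i$ are nonzero integers. By Zorn's lemma there is a maximal independent set $\mathcal B$. Maximality gives the following.

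> (†) For each tame $f$ and each infinite $A\subseteq\omega$, there are an infinite $A'\subseteq A$, an integer $k\ge1$, and an integer combination $b$ of sequences $b_i$ with $(b_i,A_i)\in\mathcal B$ and $A_i\supseteq A'$, such that $A'\subseteq Z(kf-b)$.

Indeed, if $(f,A)\in\mathcal B$, take $b=f$. Otherwise adding $(f,A)$ destroys independence, and any witness to this must involve $(f,A)$.

Choose pairwise distinct weak P-points $w_{A,k}\ni A$, for all infinite $A\subseteq\omega$ and all $k\ge1$. The corresponding ultrafilters $p_w$ form a patchable set $\mathcal P$ of size $\mathfrak c$, by Lemma 3.3.

Fix $w=w_{A,k}$. Let $F_w\le N_{p_w}/G$ be generated by the classes of $\lim_{p_w}b$ with $(b,A')\in\mathcal B$ and $A'\in w$. By independence and Lemma 4.4, $F_w$ is free on these generators. Put
$$L_{p_w}=\{x\in N_{p_w}:kx+G\in F_w\}.$$
Multiplication by $k$ maps $L_{p_w}/G$ onto a free group, and its kernel is bounded. So $L_{p_w}/G$ is a direct sum of cyclic groups, and Proposition 5.2 applies.

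Let $f_1,\dots,f_r\in G^\omega$. After passing to a common subsequence, we may assume they are tame. Apply (†) to each in turn, shrinking the infinite set each time. Let $A$ be the last set, $k$ the product of the integers obtained, and $w=w_{A,k}$. By Lemma 4.4, $\lim_{p_w}f_i\in L_{p_w}$ for every $i$. Thus $G^r$ is countably compact. ∎

**Proof of Theorem D.** GCH implies $\mathfrak d=\mathfrak u$, so Theorem C gives (3)⇒(2). Again (2)⇒(1) is trivial.

Assume (1). By van Douwen's theorem [10], the size of an infinite countably compact group is not a strong limit of countable cofinality. Under GCH this gives (A1). If $G$ is unbounded, put $\lambda=r_0(G)$. Proposition 6.1(1),(2) and the hypothesis give $\operatorname{cf}\lambda>\omega_1=\mathfrak c$, so $\lambda^{\mathfrak c}=\lambda$. Since $|mG|\ge\lambda$ for all $m\ge1$, Proposition 6.1(3) gives (A2). ∎

## 7. Proof of Theorem E

Groups in this section need not be Abelian. We use a known lifting property: *if $\pi:B\to M$ is a continuous epimorphism of compact groups, then every continuous map $2^\omega\to M$ lifts continuously to $B$.*

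To prove it, use Zorn's lemma and inverse limits to find a lift to some $B/N$, with $N\le\ker\pi$ closed and normal, that cannot be lifted further. If $N\ne1$, intersect it with the kernel of a finite-dimensional representation of $B$ to obtain $N'\subsetneq N$ with $N/N'$ a Lie group. The map $B/N'\to B/N$ has local cross-sections by Gleason's theorem [12]. So we can lift further on each piece of a clopen partition of $2^\omega$, a contradiction.

Let $F$ be the free group on countably many generators, $bF$ its Bohr compactification, and $\mathbb U=(\prod_nU(n))^\omega$. There are $\mathfrak c$ homomorphisms $\psi:F\to\mathbb U$ with infinite image. For each of them, $\overline{\psi(F)}$ is an infinite compact metrizable group, so it contains a Cantor set. Lifting this set, we obtain a Cantor set $C_\psi\subseteq bF$ on which the extension $\bar\psi:bF\to\mathbb U$ is one-to-one.

Put $Y=\bigcup_\psi C_\psi$, so $|Y|=\mathfrak c$. By the Hewitt–Marczewski–Pondiczery theorem, some sequence in $F^Y$ is dense in $(bF)^Y$. Choose an ultrafilter $p$ along which it converges to the point $(y)_{y\in Y}$. Then every $y\in Y$ is the $p$-limit of a sequence in $F$. The ultrafilter is free because $Y\not\subseteq F$.

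Let $G$ be an infinite $p$-compact group. It is countably compact, so its completion $K$ is compact [6]. Choose a homomorphism $\varphi:F\to G$ with infinite image, and let $\bar\varphi:bF\to K$ be its continuous extension. By $p$-compactness, $\bar\varphi(Y)\subseteq G$.

By the Peter–Weyl theorem there is a continuous homomorphism $\rho:K\to\mathbb U$ that is one-to-one on $\varphi(F)$. Put $\psi=\rho\varphi$. Then $\rho\bar\varphi=\bar\psi$ is one-to-one on $C_\psi$. Hence $\bar\varphi(C_\psi)$ is a Cantor set in $G$. ∎

## 8. Remarks

**A conflict with a side result of [13].** Section 3 of the arXiv version of [13] asserts that, under CH, there is a P-point $p$ for which $N_p(H)$ contains a convergent sequence, where $H$ is the countably infinite Boolean group. This is incompatible with Theorem 4.3.

The assertion is deduced there from a remark that a certain filter is $F_\sigma$. That filter forces a sequence of nonzero limits $x_m\in bH$ to converge to $0$, and no such filter is contained in a proper Borel filter. Otherwise the subgroups
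$$\{\chi\in\widehat H:\text{the Borel filter forces }\chi(x_m)=0\text{ for all }m\ge n\}$$
would be Borel and increasing, with union $\widehat H$. By the Baire category theorem one of them would be open, and by compactness one would then equal $\widehat H$. This contradicts $x_m\ne0$. The main theorems of [13] are unaffected.

**What is not settled here.**

1. I do not know whether Theorem C holds when $\mathfrak u<\mathfrak d$, for example for large free Abelian groups.
2. I do not know whether ZFC gives an infinite $p$-compact group without convergent sequences for some $p$, as asked in [13]. By Theorem A, a model with no such group has no P-points.
3. Theorem D leaves out ranks of cofinality $\omega_1$, where (A2) can fail to be necessary. In the model of [8], which satisfies CH, the group $\mathbb Z^{(\mathfrak c)}\oplus\mathbb Z(2^\infty)^{(2^{\mathfrak c})}$ has a countably compact group topology.
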